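\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\con}{\mathsf{con}}
\newcommand{\lL}{\mathfrak{L}}
\newcommand{\lEq}{\mathfrak{Eq}}
\newcommand{\lSub}{\mathfrak{Sub}}
\newcommand{\wa}{\mathbf{a}}
\newcommand{\wb}{\mathbf{b}}
\newcommand{\wc}{\mathbf{c}}
\newcommand{\wf}{\mathbf{f}}
\newcommand{\wq}{\mathbf{p}}
\newcommand{\ws}{\mathbf{s}}
\newcommand{\wt}{\mathbf{t}}
\newcommand{\wu}{\mathbf{u}}
\newcommand{\wv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\wZ}{\mathbf{Z}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\vM}{\mathbb{M}}
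\newcommand{\vU}{\mathbb{U}}
\newcommand{\vV}{\mathbb{V}}
\newcommand{\vCom}{\mathbb{COM}}
\newcommand{\vMon}{\mathbb{MON}}

\begin{document}
\title{Intervals in the lattice of varieties of monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice is shown to be isomorphic to an interval in the lattice of varieties of monoids if and only if its dual is algebraic with at most countably many compact elements.
All these intervals occur below the variety defined by $x^3\approx x^2$ and $x^2t\approx tx^2$, and more generally below every finitely based variety for which the Zimin words are isoterms.
The same results hold for semigroups.
In particular, lattice universal varieties of monoids exist, which answers a question of Gusev and Lee.
For finitely based varieties of monoids that are overcommutative or aperiodic, the condition on Zimin words is also necessary for lattice universality.
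\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lattice universal varieties}

Let $\lL(\vV)$ denote the lattice of subvarieties of a variety~$\vV$, and let $\lEq(\infty)$ denote the lattice of equivalence relations on a countably infinite set.
In the terminology of Shevrin et al.~\cite{SVV09}, the variety~$\vV$ is \textit{finitely universal} if every finite lattice embeds in $\lL(\vV)$, and \textit{lattice universal} if some subinterval of $\lL(\vV)$ is anti-isomorphic to $\lEq(\infty)$.
For semigroups, lattice universality goes back to Burris and Nelson~\cite{BN71} and Je\v{z}ek~\cite{Jez76}.
It is closely tied to avoidable words and Zimin words; see Goral\v{c}\'ik~\cite{Gor89} and \cite[Section~12]{SVV09}.

Monoids are harder to treat, because variables can be deleted from their identities.
The first finitely universal varieties of monoids are due to Gusev and Lee~\cite{GL20}.
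They represented the duals of finite partition lattices as subintervals, both among overcommutative varieties and below an aperiodic variety of index~3.
Gusev~\cite{Gus22} lowered the index to~2 and proved that the Brandt monoid~$B_2^1$ generates a finitely universal variety.
An unpublished result of Mikhailova, reported in~\cite{Gus18}, states that the lattice of periodic varieties of monoids contains an anti-isomorphic copy of $\lEq(\infty)$; it is not asserted there that this copy is an interval.

\begin{question}[Gusev and Lee {\cite[Question~6.5]{GL20}}] \label{Q: LU}
Does a lattice universal variety of monoids exist?
\end{question}

A more basic problem is to determine all intervals in $\lL(\vMon)$, where $\vMon$ is the variety of all monoids.
Call a lattice \textit{admissible} if its dual is algebraic and has at most countably many compact elements.
Every interval of varieties of monoids or semigroups is admissible, since it is dual to an interval of fully invariant congruences on a countable algebra.
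Call a variety~$\vV$ \textit{interval universal} if every admissible lattice is isomorphic to a subinterval of $\lL(\vV)$.
Such a variety is lattice universal, and it has every finite lattice as a subinterval.
Je\v{z}ek~\cite{Jez76} proved that the variety of all groupoids has this property.

\subsection{Main results and organization}

The \textit{Zimin words} are given by $\wZ_1=z_1$ and $\wZ_{k+1}=\wZ_kz_{k+1}\wZ_k$.
A word~$\ww$ is an \textit{isoterm} for a variety if the variety satisfies no identity $\ww\approx\ww'$ with $\ww'\neq\ww$.

\begin{theorem} \label{T: main}
Let $\vV$ be a variety of monoids, or of semigroups, that is defined by identities in a bounded number of variables.
If every Zimin word is an isoterm for~$\vV$, then $\vV$ is interval universal.
\end{theorem}

Zimin words are square-free, so they are isoterms for the varieties in the following statement.

\begin{corollary} \label{C: intervals}
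The following conditions on a lattice~$L$ are equivalent:
\begin{enumerate}[\rm(a)]
\item $L$ is isomorphic to a subinterval of $\lL(\vMon)$;
\item $L$ is isomorphic to an interval of varieties of monoids that satisfy $x^3\approx x^2$ and $x^2t\approx tx^2$;
\item $L$ is isomorphic to an interval of varieties of semigroups that satisfy $x^2t\approx tx^2\approx x^2$;
\item $L$ is admissible.
\end{enumerate}
\end{corollary}

In particular, Question~\ref{Q: LU} has an affirmative answer.
The index~2 in~(b) is optimal, since varieties of index~1 have modular lattices of subvarieties~\cite{PR90}.

Theorem~\ref{T: main} has a converse.
Recall that a variety of monoids is either \textit{periodic}, that is, it satisfies $x^{m+k}\approx x^m$ for some $m,k\geq1$, or \textit{overcommutative}, that is, it contains the variety $\vCom$ of commutative monoids.
Let $\mathfrak{M}_\infty$ be the lattice of height two with countably infinitely many atoms.

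\begin{theorem} \label{T: criterion}
Let $\vV$ be a finitely based variety of monoids.
If $\vV$ is periodic, assume that its groups are locally finite.
Then the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\vV$ is interval universal;
\item $\vV$ is lattice universal;
\item $\mathfrak{M}_\infty$ embeds in $\lL(\vV)$;
\item some periodic subvariety of~$\vV$ is not locally finite;
\item every Zimin word is an isoterm for~$\vV$.
\end{enumerate}
\end{theorem}

Thus a finitely based aperiodic variety of monoids is interval universal precisely when it is not locally finite.
The assumption on groups cannot be removed.
A Burnside variety of large odd exponent satisfies~(d) but not~(b), because its lattice of subvarieties is modular.
The implication from~(a) to~(e) also fails in general.

\begin{theorem} \label{T: Burnside}
For all sufficiently large odd~$e$ and all~$k$ with $2^{k-1}>4e$, the variety of monoids defined by $\wZ_k\approx z_1^e\wZ_k$ is interval universal.
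\end{theorem}

Section~\ref{sec: prelim} contains background material.
Section~\ref{sec: subgroups} gives conditions under which the subgroup lattice of a group is dual to an interval of varieties.
As in~\cite{GL20,Gus22}, the interval is defined by identities between the words of one family; here an infinite group acts on the family through substitutions.
Finite group actions were used to describe intervals of semigroup varieties by Volkov~\cite{Vol94}.
A suitable family is constructed in Section~\ref{sec: rigid}, and its words are shown to be isoterms in Section~\ref{sec: isoterms}.
The substitutions and the isoterm argument are adapted from Sapir~\cite{Sap88a}, who worked with a single substitution.
Theorems~\ref{T: main}, \ref{T: criterion}, and~\ref{T: Burnside} are proved in Sections~\ref{sec: main}, \ref{sec: criterion}, and~\ref{sec: Burnside}, respectively.
Section~\ref{sec: problems} records what remains open.

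\section{Preliminaries} \label{sec: prelim}

\subsection{Words and identities}

Varieties are varieties of monoids unless stated otherwise; see~\cite{BS81} for general background.
Words are elements of the free monoid~$\sX^*$ over a countably infinite set~$\sX$ of variables.
The length of a word~$\ws$ is~$|\ws|$, its set of variables is $\con(\ws)$, and $\ws_D$ is the result of deleting from~$\ws$ all variables in a set~$D$.
A substitution is \textit{nonerasing} if it sends no variable to the empty word~$1$.
Maps are composed from right to left.
An \textit{evaluation} in a monoid~$M$ is a homomorphism $\sX^*\to M$, and a \textit{unit} is an invertible element.
The subvariety of~$\vV$ defined by a set~$\Sigma$ of identities is written $\vV\Sigma$.

\subsection{Walks and Zimin words}

A \textit{Zimin substitution} for a word~$\ws$ is a nonerasing substitution~$\chi$ into $\{z_1,z_2,\ldots\}^*$ such that $\chi(\ws)$ is a factor of some Zimin word.
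Call~$\ws$ \textit{unavoidable} if it has a Zimin substitution.
Write $\ws\rhd\wt$ if $\chi(\ws)=\chi(\wt)$ for every Zimin substitution~$\chi$ for~$\ws$.
The following facts are immediate.
\begin{enumerate}[\rm(Z1)]
\item If all Zimin words are isoterms for a variety of monoids or semigroups that satisfies $\ws\approx\wt$, then $\ws\rhd\wt$.
\item Let $\psi$ be nonerasing. If $\ws\rhd\wt$, then $\psi(\ws)\rhd\psi(\wt)$. If $\psi(\ws)$ is unavoidable, then so is~$\ws$.
\item If $\ws$ is unavoidable and $\ws\rhd\wt$, then $\con(\wt)\subseteq\con(\ws)$.
\end{enumerate}

Suppose that each variable is assigned a \textit{source} and a \textit{target} in some set of vertices.
A word is a \textit{walk} if, for each of its two-letter factors~$xy$, the target of~$x$ is the source of~$y$.
The source and target of a nonempty walk are the source of its first variable and the target of its last variable.
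A set $D\subseteq\con(\ws)$ is \textit{free} in~$\ws$ if some assignment makes~$\ws$ a walk in which all variables of~$D$ have a common source~$c$ and none has target~$c$.
Free sets originate in Bean et al.~\cite{BEM79} and Zimin~\cite{Zim84}.
The next lemma collects standard arguments from these articles and~\cite{Sap88a}.

\begin{lemma} \label{L: free}
Let $\ws\rhd\wt$ and let $D$ be free in~$\ws$.
\begin{enumerate}[\rm(i)]
\item $\ws_D\rhd\wt_D$.
\item If $\ws_D$ is unavoidable, then so is~$\ws$.
\item If $|D|=1$, $\ws_D$ is unavoidable, and $\ws_D=\wt_D$, then $\ws=\wt$.
\item If $\ws$ is nonempty, unavoidable, and a walk under some assignment, then $\wt$ is a walk with the same source and target.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an assignment and a vertex~$c$ witnessing that $D$ is free, and let $\chi$ be a Zimin substitution for~$\ws_D$.
Put $\chi^+(x)=z_1$ for $x\in D$.
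For $x\notin D$, form $\chi^+(x)$ from $\chi(x)$ as follows: raise all subscripts by one, insert~$z_1$ between any two neighbors, prefix~$z_1$ if the source of~$x$ is~$c$, and append~$z_1$ if the target of~$x$ is not~$c$.

For every~$x$, the word $\chi^+(x)$ alternates between~$z_1$ and other variables.
It begins with~$z_1$ exactly when $x$ has source~$c$, and it ends with~$z_1$ exactly when $x$ does not have target~$c$.
Hence $\chi^+(xy)$ alternates if and only if the statements ``$x$ has target~$c$'' and ``$y$ has source~$c$'' are both true or both false.
In particular, $\chi^+(\ws)$ alternates.
Now $\wZ_{k+1}$ arises from~$\wZ_k$ by raising all subscripts and inserting~$z_1$ in every gap and at both ends.
Therefore $\chi^+$ is a Zimin substitution for~$\ws$, which proves~(ii).
It follows that $\chi^+(\ws)=\chi^+(\wt)$, and deleting~$z_1$ gives~(i).

In~(iii), the words $\ws$ and~$\wt$ can differ only in the numbers of occurrences of the deleted variable in the gaps of~$\ws_D$.
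These numbers can be read from $\chi^+(\ws)=\chi^+(\wt)$, since $\chi^+(x)$ contains a variable other than~$z_1$ whenever $x\notin D$.

For~(iv), apply the construction with $D=\emptyset$ and each vertex~$c$ in turn.
The word $\chi^+(\wt)$ alternates and has the same first and last variable as $\chi^+(\ws)$, and the claim follows.
\end{proof}

\subsection{Known results}

The following three theorems are used.

\begin{theorem}[Repnitski\u{\i} and T\r{u}ma~\cite{RT08}] \label{T: RT}
Every algebraic lattice with at most countably many compact elements is isomorphic to an interval in the subgroup lattice of a countable locally finite group.
\end{theorem}

\begin{theorem}[Sapir~\cite{Sap88a}] \label{T: Sapir}
A finitely based periodic variety of semigroups is locally finite if its groups are locally finite and some Zimin word is not an isoterm for it.
\end{theorem}

\begin{theorem}[Coulon~\cite{Cou13}] \label{T: Coulon}
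For all sufficiently large odd~$e$, the outer automorphism group of the free Burnside group of rank three and exponent~$e$ contains a free subgroup of rank two.
\end{theorem}

Theorem~\ref{T: Sapir} is needed only for Theorem~\ref{T: criterion}, and Theorem~\ref{T: Coulon} only for Theorem~\ref{T: Burnside}.

\section{Subgroup lattices} \label{sec: subgroups}

Let $G$ be a group and let $M$ be a monoid with zero that generates the variety~$\vM$.
Say that $M$ \textit{represents}~$G$ if there are distinct nonzero nonunits $[g]\in M$ and words~$\wv_g$, for $g\in G$, such that all~$\wv_g$ have the same set~$\sA$ of variables and the following conditions hold.
\begin{enumerate}[\rm(M1)]
\item There is $N\geq1$ such that $m^N=1$ for every unit~$m$ and $m^N=0$ for every nonunit~$m$.
\item The products $[g]m$ and $m[g]$ equal $[g]$ if $m$ is a unit, and equal~$0$ otherwise.
\item If an evaluation~$\theta$ sends all of~$\sA$ to units, then $\theta(\wv_g)=1$ for all~$g$.
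For any other~$\theta$, either $\theta(\wv_g)=0$ for all~$g$, or there is $h\in G$ such that $\theta(\wv_g)=[hg]$ for all~$g$.
Every $h\in G$ arises in this way.
\item If $\theta(\wu)=[g]$ and $\theta(\wu')=[g']$ for some evaluation~$\theta$, then $\vM\{\wu\approx\wu'\}$ satisfies $\wv_g\approx\wv_{g'}$.
\end{enumerate}
By~(M1), a product in~$M$ is a unit only if all its factors are units.
For each $H$ in the subgroup lattice $\lSub(G)$, put
\[ \vM_H=\vM\{\wv_g\approx\wv_{g'} \mid gH=g'H\}. \]

\begin{theorem} \label{T: subgroups}
Suppose that $M$ represents~$G$.
Then $\Phi\colon H\mapsto\vM_H$ is an anti-isomorphism from $\lSub(G)$ onto $[\vM_G,\vM]$.
Consequently, if $G$ has a free subgroup of rank two, then every variety containing~$M$ is interval universal.
\end{theorem}

For the second statement, note that such a group~$G$ has a free subgroup of countably infinite rank, and that every countable group is a quotient of this subgroup.
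Hence the subgroup lattice of every countable group is isomorphic to an interval in $\lSub(G)$, and Theorem~\ref{T: RT} applies.
The rest of this section proves the first statement.

\subsection*{The mapping $\Phi$ is an order anti-embedding}

By~(M2), identifying $[g]$ with $[g']$ whenever $gH=g'H$ defines a congruence on~$M$.
By~(M3), the quotient satisfies $\wv_g\approx\wv_{g'}$ if and only if $gH=g'H$.
Therefore $\vM_{H'}\subseteq\vM_H$ if and only if $H\subseteq H'$.

\subsection*{The mapping $\Phi$ is surjective}

Let $\vU\in[\vM_G,\vM]$.
If $\vU$ satisfies $\wv_g\approx\wv_{g'}$, then it satisfies $\wv_{hg}\approx\wv_{hg'}$ for all~$h$, by (M3) and~(M4).
So there is a subgroup~$H$ such that $\vU$ satisfies $\wv_g\approx\wv_{g'}$ exactly when $gH=g'H$.
Then $\vU\subseteq\vM_H$, and it remains to show that any identity $\wu\approx\wu'$ of~$\vU$ holds in~$\vM_H$.

Since this identity holds in~$\vM_G$, there are words $\wu=\wu_0,\wu_1,\ldots,\wu_m=\wu'$ such that each step $\wu_{\ell-1}\approx\wu_\ell$ is either an identity of~$M$ or a \textit{special} step
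\[ \wu_{\ell-1}=\wa\,\psi_\ell(\wv_g)\,\wb, \qquad \wu_\ell=\wa\,\psi_\ell(\wv_{g'})\,\wb, \]
where the substitution~$\psi_\ell$ and $\wa,\wb,g,g'$ depend on~$\ell$.
All the words~$\wu_\ell$ have the same variables, and only these variables are considered below.
For a special step~$\ell$, put $Y_\ell=\con(\psi_\ell(\wv_g))$ and $\wc_\ell=\wa\wb$.

Say that an evaluation~$\theta$ \textit{activates} a variable~$x$ if $\theta(x)$ is a nonunit.
By (M2) and~(M3), there are three possibilities for a special step~$\ell$:
\begin{enumerate}[\rm(1)]
\item $\theta$ activates no variable of~$Y_\ell$; then $\theta(\wu_{\ell-1})=\theta(\wu_\ell)=\theta(\wc_\ell)$.
\item $\theta$ activates a variable of~$Y_\ell$ and a variable of~$\wc_\ell$; then $\theta(\wu_{\ell-1})=\theta(\wu_\ell)=0$.
\item $\theta$ activates a variable of~$Y_\ell$ but none of~$\wc_\ell$; then $\theta(\wu_{\ell-1})=\theta\psi_\ell(\wv_g)$ and $\theta(\wu_\ell)=\theta\psi_\ell(\wv_{g'})$.
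\end{enumerate}
Let $G$ act on the set~$M$ by $[h]\star d=[hd]$, with all other elements fixed.
In cases (2) and~(3), $\theta(\wu_\ell)=\theta(\wu_{\ell-1})\star g^{-1}g'$.
In particular, whether $\theta(\wu_\ell)$ is zero does not depend on~$\ell$.

The \textit{type} of a variable~$x$ is the set of special steps~$\ell$ with $x\in Y_\ell$.
If $\theta$ activates~$x$ and a special step~$\ell$ is not in the type of~$x$, then $x$ occurs in~$\wc_\ell$.
So (1) or~(2) applies, and this step does not change the value.
This proves the following.
\begin{enumerate}[\rm(A)]
\item For each~$\ell$ and each type, there is $d\in G$ such that $\theta(\wu_\ell)=\theta(\wu)\star d$ for every~$\theta$ that activates a variable of this type.
\end{enumerate}

Call a variable \textit{live} if it is activated by some~$\theta$ with $\theta(\wu)\neq0$, and \textit{dead} otherwise.
By~(2), no live variable occurs in both $Y_\ell$ and~$\wc_\ell$.
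\begin{enumerate}[\rm(A)]
\item[(B)] Let $x,y$ be live variables of different types, and let $\theta$ activate~$x$.
If $\theta$ activates~$y$, then $\theta(\wu)=\theta(\wu')=0$.
Otherwise, $\theta(\wu)$ and $\theta(\wu')$ are unchanged when the value of~$y$ is reset to~$1$.
\end{enumerate}
Indeed, for some special step~$\ell$, one of $x,y$ lies in~$Y_\ell$ and the other occurs in~$\wc_\ell$.
The first claim follows from~(2).
For the second claim, it suffices by~(A) to consider $\theta(\wu_\ell)$.
If $x\in Y_\ell$, then (2) or~(3) applies and $y\notin Y_\ell$.
If $y\in Y_\ell$, then (1) or~(2) applies and $y\notin\con(\wc_\ell)$.
In neither case does the value depend on which unit is assigned to~$y$.

Let $C$ be the set of live variables of nonempty type, and partition it by type into $C_1,\ldots,C_k$.
For each~$j$, choose a step~$\ell$ in the type of~$C_j$, and let $\sigma_j$ be $\psi_\ell$ followed by deletion of the live variables outside~$C_j$.
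The live variables of $\sigma_j(\wv_g)$ are then exactly those in~$C_j$.
\begin{enumerate}[\rm(A)]
\item[(C)] There are $g_j,g_j'\in G$ such that $\theta(\wu)=\theta\sigma_j(\wv_{g_j})$ and $\theta(\wu')=\theta\sigma_j(\wv_{g_j'})$ whenever $\theta$ activates a variable in~$C_j$ and no variable outside~$C_j$.
\end{enumerate}
Indeed, by~(B) it may be assumed that $\theta$ sends the live variables outside~$C_j$ to~$1$.
Then (3) gives $\theta(\wu_\ell)=\theta\sigma_j(\wv_{g'})$, and the claim follows from (A) and~(M3).

Let $\wf$ be the product of the words~$x^N$ over all dead variables~$x$.
Then $M$ satisfies
\begin{equation} \label{eq: normal}
\wu\approx\wf\,\wu_C\prod_{j=1}^k\sigma_j(\wv_{g_j}) \qquad\text{and}\qquad \wu'\approx\wf\,\wu_C\prod_{j=1}^k\sigma_j(\wv_{g_j'}).
\end{equation}
To see this, take any evaluation~$\theta$.
If it activates a dead variable, then all four words have value~$0$.
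Otherwise $\theta(\wf)=1$, and there are three cases.

\smallskip
\noindent{\sc Case~1:} $\theta$ activates no variable in~$C$.
Both right sides have value $\theta(\wu_C)$.
Every special step falls under~(1), so $\theta(\wu)=\theta(\wu')=\theta(\wc_\ell)$ for every special~$\ell$.
Each variable in~$C$ is absent from some~$\wc_\ell$.
These variables can thus be reset to~$1$ one at a time, whence $\theta(\wu)=\theta(\wu')=\theta(\wu_C)$.

\smallskip
\noindent{\sc Case~2:} $\theta$ activates a variable in~$C_j$ and no variable outside~$C_j$.
On each right side, all factors except the one involving~$\sigma_j$ are sent to units.
The equalities follow from (C) and~(M2).

\smallskip
\noindent{\sc Case~3:} $\theta$ activates a variable in~$C_j$ and a live variable outside~$C_j$.
The left sides have value~$0$ by~(B), and the right sides have value~$0$ by (M2) and~(M3).

\smallskip
Finally, fix~$j$.
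Some evaluation~$\theta$ with $\theta(\wu)\neq0$ activates a variable in~$C_j$, and it must fall under Case~2.
Hence $\theta(\wu)=[hg_j]$ and $\theta(\wu')=[hg_j']$ for some~$h$.
By~(M4), the variety~$\vU$ satisfies $\wv_{hg_j}\approx\wv_{hg_j'}$, so that $g_jH=g_j'H$.
The two right sides in~\eqref{eq: normal} are therefore equal in~$\vM_H$, and $\vM_H$ satisfies $\wu\approx\wu'$.

\section{A rigid family of words} \label{sec: rigid}

Fix $n\geq1$ and put $r=2n+3$, $q=2r+1$, and $K=rq$.
Let
\[ \sA=\{a_{j,p} \mid 1\leq j\leq r,\ p\in\mathbb{Z}/q\mathbb{Z}\} \]
be a set of $K$ variables, called \textit{letters}.
The letter $a_{j,p}$ lies in \textit{column}~$j$.
For each sign $\varepsilon\in\{+,-\}$, define an endomorphism of~$\sA^*$ by
\[ \varphi_\varepsilon(a_{j,p})=a_{1,p}\,a_{2,p+\varepsilon j}\,a_{3,p}\,a_{4,p+\varepsilon j}\cdots a_{r-1,p+\varepsilon j}\,a_{r,p}. \]
These words of length~$r$ are called \textit{blocks}.
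They have two evident properties.
\begin{enumerate}[\rm(B1)]
\item Any two consecutive letters of $\varphi_\varepsilon(a_{j,p})$ determine $\varepsilon$, $j$, and~$p$.
\item For fixed $\varepsilon$ and~$j$, each letter occurs in exactly one of the blocks $\varphi_\varepsilon(a_{j,p})$.
\end{enumerate}
The \textit{column assignment} gives each letter in column~$j$ the source $j-1$ and the target~$j$, both modulo~$r$.
It makes every product of blocks a walk.

List the letters in any order as $y_1,\ldots,y_K$, and put
\[ \ww=y_K\cdot y_1y_2\cdots y_{K-1}\cdot y_K\cdot y_{K-1}\cdots y_2y_1. \]
Words of this shape were used by Perkins~\cite{Per69}.
Every letter occurs exactly twice in~$\ww$, and no two-letter factor occurs twice.
For a possibly empty string $\alpha=\varepsilon_1\cdots\varepsilon_k$ of signs, put $\varphi_\alpha=\varphi_{\varepsilon_1}\cdots\varphi_{\varepsilon_k}$ and $\ww_\alpha=\varphi_\alpha(\ww)$.
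By~(B2), $\con(\ww_\alpha)=\sA$.

\begin{theorem} \label{T: rigid}
Let $\psi$ be an endomorphism of~$\sA^*$ such that $\psi(\ww_\alpha)$ is a nonempty factor of~$\ww_\beta$.
Then $\beta=\gamma\alpha$ and $\psi=\varphi_\gamma$ for some string~$\gamma$.
In particular, $\ww_\alpha$ is a factor of~$\ww_\beta$ only if $\alpha=\beta$.
\end{theorem}

The proof uses the following construction.
Suppose that $\psi(\ws)$ is a factor of $\varphi_\varepsilon(\wv)$, where $\wv\in\sA^*$.
Suppose also that some $i\in\{1,\ldots,r-1\}$ is neither the source nor the target of any nonempty word $\psi(x)$ with $x\in\con(\ws)$.
Then the letters of $\psi(x)$ in columns $i$ and $i+1$ come in adjacent pairs.
By~(B1), each pair lies in $\varphi_\varepsilon(a)$ for a unique letter~$a$.
Let $\psi'(x)$ be the word formed by these letters~$a$ in order, and call~$\psi'$ the substitution \textit{derived at}~$i$.
Then $\psi'(\ws)$ is a factor of~$\wv$, and $|\psi'(x)|$ is the number of letters of $\psi(x)$ in column~$i$.

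\begin{lemma} \label{L: seed}
If $\psi(\ww)$ is a nonempty factor of~$\ww_\beta$, then $\psi=\varphi_\beta$.
\end{lemma}

\begin{proof}
Use induction on~$|\beta|$.
First let $\beta$ be empty.
Every letter of $\psi(\ww)$ is repeated in $\psi(\ww)$.
Hence this factor of~$\ww$ contains the middle~$y_K$, so both occurrences of~$y_K$, and so both occurrences of~$y_1$.
Thus $\psi(\ww)=\ww$.
Since no two-letter factor of~$\ww$ is repeated, $|\psi(y)|\leq1$ for all letters~$y$.
It follows that $\psi$ is the identity.

Now let $\beta=\varepsilon\beta'$.
List the letters not erased by~$\psi$ in the order of their subscripts in $y_1,\ldots,y_K$.
If $y,y'$ are consecutive in this list, then both $\psi(yy')$ and $\psi(y'y)$ are factors of the walk $\psi(\ww)$.
So the source and target of $\psi(y')$ are the target and source of $\psi(y)$, respectively.
In all, at most two vertices occur as sources and targets, and a derived substitution~$\psi'$ exists.

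The word $\psi(\ww)$ has a repeated letter and thus meets every column.
Hence $\psi'(\ww)$ is a nonempty factor of~$\ww_{\beta'}$, and $\psi'=\varphi_{\beta'}$ by induction.
In particular, $\psi$ erases no letter.
Since $K$ is odd, $\psi(y_1)$ and $\psi(y_K)$ have the same source and the same target.
Since $y_Ky_1$ is a factor of~$\ww$, this source equals this target.
Therefore every $\psi(y)$ has equal source and target, so that $|\psi(y)|=r|\psi'(y)|=r^{|\beta|}$.
Comparing lengths gives $\psi(\ww)=\varphi_\beta(\ww)$ and then $\psi=\varphi_\beta$.
\end{proof}

\begin{lemma} \label{L: common}
If $|\beta|=k+1$ and $a,b$ are distinct letters, then $\varphi_\beta(a)$ and $\varphi_\beta(b)$ have no common factor of length greater than~$r^k$.
\end{lemma}

\begin{proof}
The case $k=0$ is~(B1).
Let $k\geq1$ and $\beta=\varepsilon\beta'$, and suppose that such a common factor exists.
Its columns determine how it splits into pieces of blocks.
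There are more than $r^{k-1}$ pieces, and some piece has at least two letters.
By~(B1), this piece determines the letter whose block contains it.
The words $\varphi_{\beta'}(a)$ and $\varphi_{\beta'}(b)$ are walks, so the columns of the letters corresponding to the other pieces are determined too.
By~(B2), so are these letters themselves.
Thus $\varphi_{\beta'}(a)$ and $\varphi_{\beta'}(b)$ have a common factor of length greater than~$r^{k-1}$, contrary to the induction hypothesis.
\end{proof}

\begin{lemma} \label{L: cancel}
If $\psi\varphi_\varepsilon=\varphi_\beta$, then $\beta=\gamma\varepsilon$ and $\psi=\varphi_\gamma$ for some~$\gamma$.
\end{lemma}

\begin{proof}
By~(B2), each letter~$y$ occurs in $\varphi_\varepsilon(a)$ and $\varphi_\varepsilon(b)$ for some $a\neq b$.
So $\psi(y)$ is a common factor of $\varphi_\beta(a)$ and $\varphi_\beta(b)$.
If $\beta$ were empty, then $\psi$ would erase every letter, which is impossible.
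Hence $\beta=\gamma\delta$ for a sign~$\delta$, and $|\psi(y)|\leq r^{|\gamma|}$ by Lemma~\ref{L: common}.
Equality holds for all~$y$, since the image of each block $\varphi_\varepsilon(a)$ has length $r^{|\gamma|+1}$.
Therefore the image under~$\psi$ of the $i$th letter of $\varphi_\varepsilon(a)$ is the image under~$\varphi_\gamma$ of the $i$th letter of $\varphi_\delta(a)$.

If $\delta=\varepsilon$, this says that $\psi=\varphi_\gamma$.
If $\delta=-\varepsilon$, then taking $i=2$ and $a=a_{j,-\varepsilon j}$ gives $\psi(a_{2,0})=\varphi_\gamma(a_{2,-2\varepsilon j})$ for both $j=1$ and $j=2$.
This is impossible, as $\varphi_\gamma$ is injective on letters by Lemma~\ref{L: common}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: rigid}]
Lemma~\ref{L: seed} gives $\psi\varphi_\alpha=\varphi_\beta$.
Now apply Lemma~\ref{L: cancel} $|\alpha|$ times.
\end{proof}

\section{Isoterms} \label{sec: isoterms}

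Call a word~$\wv$ \textit{tame} if the following holds.
Whenever $\ws$ has at most~$n$ variables and $\psi$ is a nonerasing substitution such that $\psi(\ws)$ is a factor of~$\wv$, the word~$\ws$ is unavoidable, and $\psi(\ws)=\psi(\wt)$ for all~$\wt$ with $\ws\rhd\wt$.
Tame words are square-free, since $x^2$ is not unavoidable.

\begin{theorem} \label{T: tame}
Every word $\ww_\alpha$ is tame.
\end{theorem}

This follows by induction on~$|\alpha|$ from the next two lemmas.

\begin{lemma}
The word $\ww$ is tame.
\end{lemma}

\begin{proof}
Let $\ws$ and~$\psi$ be as in the definition.
Each variable repeated in~$\ws$ is sent to a single letter.
As $K>n$, some letter~$y_k$ is not the image of such a variable.
Form~$\ww'$ from~$\ww$ by replacing the second occurrence of~$y_k$ with a new variable~$y'$.
Then there is a nonerasing substitution~$\psi'$ such that $\psi'(\ws)$ is a factor of~$\ww'$, and such that $\psi'$ followed by $y'\mapsto y_k$ agrees with~$\psi$ on $\con(\ws)$.

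Call a word \textit{reducible} if it can be made empty by successive deletions of one-element free sets.
Factors of reducible words are reducible.
By Lemma~\ref{L: free}(i)--(iii) and induction, a reducible word~$\wq$ is unavoidable, and $\wq\rhd\wq'$ implies $\wq=\wq'$.
In view of (Z2) and~(Z3), it suffices to show that $\ww'$ is reducible.

Delete the repeated variables of~$\ww'$ one at a time, leaving~$y_K$ until last if it is repeated.
Before each deletion, the word has the form
\[ y_K\cdot y_{i_1}\cdots y_{i_m}\cdot y_K\cdot y_{i_m}\cdots y_{i_1}, \]
with the second~$y_k$ replaced by~$y'$.
Join two repeated variables if they are adjacent somewhere in this word.
The resulting graph is the cycle $y_{i_1},\ldots,y_{i_m},y_K$ with~$y_k$ removed, so it is a path.
Along this path, assign the pairs (source, target) alternately as $(0,1)$ and $(1,0)$.
The variables $y_k$ and~$y'$ occur only once, so their sources and targets can be chosen to make the word a walk.
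Hence each repeated variable forms a free set.
The process ends with the reducible word $y_ky'$.
\end{proof}

\begin{lemma}
If $\wv\in\sA^*$ is tame, then so is $\varphi_\varepsilon(\wv)$.
\end{lemma}

\begin{proof}
Let $\psi(\ws)$ be a factor of $\varphi_\varepsilon(\wv)$, where $\psi$ is nonerasing and $\ws$ has at most~$n$ variables.
Let $\ws\rhd\wt$; it may be assumed that $\ws$ is nonempty.
Since $r-1>2n$, there is a substitution~$\psi'$ derived at some~$i$.
For any set~$J$ of columns that contains $i$ or $i+1$, let $\psi_J$ be $\psi$ followed by deletion of the letters in columns outside~$J$.
Let $\ws^J$ and~$\wt^J$ be obtained from $\ws$ and~$\wt$ by deleting those variables of~$\ws$ that $\psi_J$ erases.

Suppose that $J'=J\setminus\{j\}$ still contains $i$ or $i+1$.
Then $\ws^{J'}$ arises from~$\ws^J$ by deleting the variables~$x$ for which $\psi_J(x)$ is a single letter in column~$j$.
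These variables form a free set in~$\ws^J$.
Indeed, take the source of any~$x$ to be the column of the first letter of $\psi_J(x)$, and its target to be the column in~$J$ that cyclically follows the column of the last letter.
Lemma~\ref{L: free}(i) now shows that $\ws^J\rhd\wt^J$ for all~$J$.

The substitutions $\psi_{\{i\}}$, $\psi_{\{i+1\}}$, and~$\psi'$ erase the same variables of~$\ws$.
As $\wv$ is tame, the word $\ws^{\{i\}}=\ws^{\{i+1\}}$ is unavoidable.
By Lemma~\ref{L: free}(ii), every~$\ws^J$ is unavoidable, and in particular so is~$\ws$.
Hence $\con(\wt)\subseteq\con(\ws)$, and the tameness of~$\wv$ also gives $\psi'(\ws)=\psi'(\wt)$.
So $\psi(\ws)$ and $\psi(\wt)$ have the same sequence of letters in column~$i$, and the same sequence in column $i+1$.

Give each variable~$x$ of~$\ws$ the source and target of $\psi(x)$ under the column assignment.
By Lemma~\ref{L: free}(iv), $\psi(\wt)$ is a walk with the same source and target as $\psi(\ws)$.
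The two words have equally many letters in column~$i$, so they have the same length and the same sequence of columns.

It remains to compare their letters in a column $j\notin\{i,i+1\}$.
Let $i^*\in\{i,i+1\}$ have the parity of~$j$, and write $J=\{i^*,j\}=\{j_1,j_2\}$ with $j_1<j_2$.
Take a new vertex~$*$.
Give $a_{j_1,p}$ the source~$*$ and target~$p$, and give $a_{j_2,p}$ the source~$p$ and target~$*$.
Within a block, the letters in columns of equal parity have the same second subscript, so $\psi_J(\ws)$ is a walk.
If it is empty, then there is nothing to compare.
Otherwise Lemma~\ref{L: free}(iv), applied to $\ws^J\rhd\wt^J$, shows that $\psi_J(\wt)$ is a walk with the same source and target.
In such a walk, the second subscript of a letter in column~$j$ is either shared with its partner in column~$i^*$ or is the source or target of the walk.
So the letters in column~$j$ agree as well, and $\psi(\ws)=\psi(\wt)$.
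\end{proof}

\section{Interval universal varieties} \label{sec: main}

This section proves Theorem~\ref{T: main}.
Let $\vV$ be defined by identities in at most~$n$ variables, suppose that all Zimin words are isoterms for~$\vV$, and use this~$n$ in Sections \ref{sec: rigid} and~\ref{sec: isoterms}.

Let $G$ be the free product of cyclic groups of orders two and three.
It has a free subgroup of rank two and is generated as a monoid by two elements.
So there is a homomorphism $\alpha\mapsto\overline{\alpha}$ from the monoid of strings of signs onto~$G$.

Form the Rees quotient of~$\sA^*$ by the ideal of words that are not factors of any~$\ww_\alpha$.
By Theorem~\ref{T: rigid}, the words~$\ww_\alpha$ are distinct, and each is annihilated on both sides by every element other than~$1$.
Hence, for each $g\in G$, the words~$\ww_\alpha$ with $\overline{\alpha}=g$ can be identified to a single element~$[g]$.
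Let $M$ be the resulting monoid and let $\nu\colon\sA^*\to M$ be the natural homomorphism.
Every evaluation in~$M$ has the form $\nu\psi$ for a substitution~$\psi$ into~$\sA^*$.

\subsection{Varieties of monoids}

The only unit of~$M$ is~$1$, and (M2) holds.
Each $\ww_\alpha$ is square-free by Theorem~\ref{T: tame}, so (M1) holds with $N=2$.
For an endomorphism~$\psi$ of~$\sA^*$, Theorem~\ref{T: rigid} gives
\[
\nu\psi(\ww_\alpha)=\begin{cases} 1 & \text{if $\psi$ erases all letters}, \\ [\overline{\gamma}\,\overline{\alpha}] & \text{if $\psi=\varphi_\gamma$ for some~$\gamma$}, \\ 0 & \text{otherwise}. \end{cases}
\]
For each~$g$, choose $\wv_g$ among the words~$\ww_\alpha$ with $\overline{\alpha}=g$.
Then (M3) holds, and $M$ satisfies $\ww_\alpha\approx\wv_{\overline{\alpha}}$ for all~$\alpha$.
If $\nu\psi(\wu)=[g]$ and $\nu\psi(\wu')=[g']$, then $\psi(\wu)=\ww_\alpha$ and $\psi(\wu')=\ww_\beta$ with $\overline{\alpha}=g$ and $\overline{\beta}=g'$.
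This gives~(M4), so $M$ represents~$G$.

By Theorem~\ref{T: subgroups}, it remains to show that $M\in\vV$.
Let $\ws\approx\wt$ be a defining identity of~$\vV$, and suppose that $\nu\psi(\ws)$ and $\nu\psi(\wt)$ are not both zero.
By symmetry, assume that $\psi(\ws)$ is a factor of some~$\ww_\alpha$.
Deleting the variables erased by~$\psi$ from both sides gives another identity of~$\vV$.
By (Z1) and Theorem~\ref{T: tame}, $\psi(\ws)=\psi(\wt)$.
Hence $M\in\vV$.

\subsection{Varieties of semigroups}

Now let $\vV$ be a variety of semigroups, and let $\mathbf{S}$ be the variety generated by the semigroup $S=M\setminus\{1\}$.
Evaluations in~$S$ lift to nonerasing substitutions, so the previous paragraph shows that $S\in\vV$ without any deletion.
Define $\mathbf{S}_H$ within~$\mathbf{S}$ by the identities $\wv_g\approx\wv_{g'}$ with $gH=g'H$.
Conditions (M2)--(M4) hold for evaluations in~$S$.
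So, exactly as in Section~\ref{sec: subgroups}, the mapping $H\mapsto\mathbf{S}_H$ is an order anti-embedding.
Likewise, each $\mathbf{U}\in[\mathbf{S}_G,\mathbf{S}]$ determines a subgroup~$H$ such that $\mathbf{U}$ satisfies $\wv_g\approx\wv_{g'}$ exactly when $gH=g'H$.

Let $\wu\approx\wu'$ be an identity of~$\mathbf{U}$ that fails in~$S$, and take a deduction of it as in Section~\ref{sec: subgroups}.
A special step with $\wc_\ell$ nonempty is an identity of~$S$, since both its sides always have value~$0$.
So some special step has $\wc_\ell$ empty, and some word of the deduction has the form $\psi(\wv_g)$.
Each step changes the values under all evaluations by the action of one fixed element of~$G$.
Hence $S$ satisfies $\wu\approx\psi(\wv_{g_1})$ and $\wu'\approx\psi(\wv_{g_1'})$ for some $g_1,g_1'\in G$.
Some evaluation gives these words nonzero values, so $g_1H=g_1'H$ by (M3) and~(M4).
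Thus $\mathbf{S}_H$ satisfies $\wu\approx\wu'$, and $\mathbf{U}=\mathbf{S}_H$.

Consequently, $\lSub(G)$ is anti-isomorphic to $[\mathbf{S}_G,\mathbf{S}]$, and $\vV$ is interval universal by the argument following Theorem~\ref{T: subgroups}.

\section{Varieties that are not lattice universal} \label{sec: criterion}

Theorem~\ref{T: criterion} requires two lemmas.
The first rests on the residual finiteness of the lattices involved; compare~\cite{Vol94} and~\cite{GLV22}.
The second is essentially contained in~\cite{Sap88a}.

\begin{lemma} \label{L: M infinity}
If every periodic subvariety of~$\vV$ is locally finite, then $\mathfrak{M}_\infty$ does not embed in $\lL(\vV)$.
\end{lemma}

\begin{proof}
Suppose that any two of the subvarieties $\vU_1,\vU_2,\ldots$ have meet~$\mathbb{B}$ and join $\mathbb{T}\neq\mathbb{B}$.
Choose an identity $\wu\approx\wu'$ that holds in~$\mathbb{B}$ but not in~$\mathbb{T}$.

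If $\mathbb{T}$ is periodic, let $\sW$ be the set of all words over $\con(\wu\wu')$.
This set is finite modulo the identities of~$\mathbb{T}$.
If $\mathbb{T}$ is not periodic, then at most one~$\vU_i$ is periodic, so that $\mathbb{B}$ is overcommutative.
In this case, let $\sW$ be the finite set of rearrangements of~$\wu$.

In both cases, two of the varieties, say $\vU_1$ and~$\vU_2$, satisfy the same identities between words of~$\sW$.
There is a sequence of words from~$\wu$ to~$\wu'$ in which each step holds in $\vU_1$ or in~$\vU_2$.
It can be taken inside~$\sW$: in the first case by deleting all other variables, and in the second case automatically.
Then each step holds in both varieties, so $\mathbb{T}$ satisfies $\wu\approx\wu'$, a contradiction.
\end{proof}

\begin{lemma} \label{L: nilpotent}
If some Zimin word is not an isoterm for an overcommutative variety~$\vV$, then all groups in~$\vV$ are nilpotent.
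\end{lemma}

\begin{proof}
Let $\vV$ satisfy a nontrivial identity $\wZ_k\approx\wu$ with $k$ minimal.
Then $\wu$ is a rearrangement of~$\wZ_k$, and $k\geq2$.
Deleting~$z_1$ from~$\wZ_k$ gives a copy of the isoterm~$\wZ_{k-1}$.
So $\wu$ arises from~$\wZ_k$ by replacing each occurrence of~$z_1$ with a power of~$z_1$, and at least one exponent is~$0$.

Any group that satisfies an identity of this last form is nilpotent, by induction on~$k$.
For $k=1$, the group is trivial.
For $k>1$, write $\wu=\wu_1z_k\wu_2$.
The group satisfies $(\wu_1^{-1}\wZ_{k-1})z_k\approx z_k(\wu_2\wZ_{k-1}^{-1})$, so the two bracketed expressions take equal and central values.
Its quotient by the center thus satisfies $\wZ_{k-1}\approx\wu_1$ and $\wZ_{k-1}\approx\wu_2$.
The induction hypothesis applies to one of these identities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: criterion}]
Theorem~\ref{T: main} shows that (e) implies~(a), and clearly (a) implies~(b).
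The kernels of the maps $(s,t)\mapsto s+it$ on~$\mathbb{Q}^2$, for $i=1,2,\ldots$, generate a copy of the self-dual lattice $\mathfrak{M}_\infty$ in $\lEq(\infty)$.
So (b) implies~(c).
By Lemma~\ref{L: M infinity}, (c) implies~(d).

Suppose that (e) fails, so that $\vV$ satisfies a nontrivial identity $\wZ_k\approx\wu$.
The periodic groups in~$\vV$ are locally finite, either by assumption or by Lemma~\ref{L: nilpotent}.
Let $\vU$ be a subvariety of~$\vV$ that satisfies $x^{m+d}\approx x^m$ with $m,d\geq1$.
Consider the variety of semigroups defined by
\[ x^{m+d}\approx x^m, \qquad \wZ_{k+1}\approx\wZ_kz_{k+1}\wu, \qquad \ws y\approx\wt y, \]
where $\ws\approx\wt$ runs through a finite basis for~$\vV$ and $y$ is a new variable.
It contains every member of~$\vU$, and its groups are periodic groups in~$\vV$.
It is locally finite by Theorem~\ref{T: Sapir}, so (d) fails.
\end{proof}

\begin{remark}
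The bound on the number of variables in Theorem~\ref{T: main} is needed.
All Zimin words are isoterms for the variety generated by~$B_2^1$~\cite{Sap88b}.
But this variety is locally finite, so it is not lattice universal by Lemma~\ref{L: M infinity}.
\end{remark}

\section{Varieties with large groups} \label{sec: Burnside}

This section proves Theorem~\ref{T: Burnside}.
Let $U$ be the free Burnside group of large odd exponent~$e$ on $y_1,y_2,y_3$.
By Theorem~\ref{T: Coulon}, its automorphism group has a free subgroup~$G$ of rank two.
For each $g\in G$, choose words $\mathbf{y}_{i,g}\in\{y_1,y_2,y_3\}^*$ representing $g(y_i)$, and put
\[ \wf=(y_1y_2y_3)^{5e}, \qquad \wv_g=(x\mathbf{y}_{1,g})^e(x\mathbf{y}_{2,g})^e(x\mathbf{y}_{3,g})^ex^e\,\wf. \]

Let $P$ be the free product of the monoids $U$ and~$\{x\}^*$.
Each element of~$P$ is uniquely of the form $u_0xu_1\cdots xu_d$ with $u_i\in U$.
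Call $d$ its \textit{degree} and $u_1,\ldots,u_{d-1}$ its \textit{inner coefficients}.
The set $U\wv_gU$ consists of the elements of degree~$4e$ that have the same inner coefficients as~$\wv_g$, so these sets are pairwise disjoint.
Form a quotient~$M$ of~$P$ by collapsing each set $U\wv_gU$ to an element~$[g]$, and all other elements of degree at least~$4e$ to zero.
The group of units of~$M$ is~$U$.
Condition~(M1) holds with $N=5e$, and (M2) is clear.

\begin{lemma}
The monoid $M$ represents~$G$.
\end{lemma}

\begin{proof}
To check~(M3), take an evaluation~$\theta$.
If some $\theta(y_i)$ is a nonunit, then $\theta(\wf)=0$.
Otherwise $\theta$ induces an endomorphism~$f$ of~$U$.
If $\theta(x)$ is a unit, then $\theta(\wv_g)=1$.
If $\theta(x)$ is a nonunit that is not of degree one, then $\theta(\wv_g)=0$.
Let $\theta(x)=axb$ with $a,b\in U$.
Computed in~$P$, the inner coefficients of $\theta(\wv_g)$ are $b\,f(g(y_i))\,a$ in place of $g(y_i)$, and $ba$ in place of~$1$.
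So $\theta(\wv_g)\neq0$ exactly when $ba=1$ and the endomorphism $h\colon u\mapsto a^{-1}f(u)a$ belongs to~$G$.
This condition does not depend on~$g$, and when it holds, $\theta(\wv_g)=[hg]$.
Every $h\in G$ arises, by taking $a=b=1$ and $f=h$.

To check~(M4), note that $\wf$ takes only the values $0$ and~$1$, that $\wv_g$ takes only central values, and that $M$ satisfies $\wv_g\wf\approx\wv_g$.
Moreover, if two words $\ws,\wt$ over $\{x,y_1,y_2,y_3\}$ are equal in~$P$, then $M$ satisfies $\ws\wf\approx\wt\wf$.
Indeed, any evaluation that sends each~$y_i$ to a unit factors through~$P$.

Suppose that $\theta(\wu)=[g]$ and $\theta(\wu')=[g']$, and lift~$\theta$ to a substitution~$\sigma$ into $\{x,y_1,y_2,y_3\}^*$.
By the above, $M$ satisfies $\sigma(\wu)\wf\approx\wv_g\wq$ and $\sigma(\wu')\wf\approx\wv_{g'}\wq'$ for some $\wq,\wq'\in\{y_1,y_2,y_3\}^*$.
So $\vM\{\wu\approx\wu'\}$ satisfies $\wv_g\wq\approx\wv_{g'}\wq'$.
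Deleting~$x$ yields $\wf\wq\approx\wf\wq'$, whence $\wv_g\wq\approx\wv_{g'}\wq$.
Multiplying on the right by $\wq^{e-1}$ and using the identity $\wf\wq^e\approx\wf$ of~$M$ gives $\wv_g\approx\wv_{g'}$.
\end{proof}

Finally, $M$ satisfies $\wZ_k\approx z_1^e\wZ_k$ when $2^{k-1}>4e$.
If $z_1$ is sent to a unit, then $z_1^e$ is sent to~$1$.
Otherwise both sides are sent to~$0$, since $z_1$ occurs $2^{k-1}$ times in~$\wZ_k$.
Theorem~\ref{T: Burnside} now follows from Theorem~\ref{T: subgroups}.

\section{Some open problems} \label{sec: problems}

\subsection{Groups that are not locally finite}

Among finitely based varieties, Theorem~\ref{T: criterion} leaves out only the periodic ones that contain a group which is not locally finite.
For these, neither local finiteness nor Zimin words decide lattice universality.

\begin{question}
Which of these varieties are lattice universal?
Is every lattice universal variety of monoids interval universal?
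\end{question}

\subsection{Finite intervals}

By Corollary~\ref{C: intervals}, every finite lattice is a subinterval of $\lL(\vMon)$.
The construction uses periodic varieties that are not locally finite, so it does not settle the following.

\begin{question}
Which finite lattices are isomorphic to subintervals of $[\vCom,\vMon]$?
Which are isomorphic to intervals of locally finite varieties of monoids?
\end{question}

\begin{thebibliography}{99}

\bibitem{BEM79} D. R. Bean, A. Ehrenfeucht, and G. F. McNulty, Avoidable patterns in strings of symbols, \textit{Pacific J. Math.} \textbf{85} (1979), 261--294.

\bibitem{BN71} S. Burris and E. Nelson, Embedding the dual of $\Pi_\infty$ in the lattice of equational classes of semigroups, \textit{Algebra Universalis} \textbf{1} (1971), 248--254.

\bibitem{BS81} S. Burris and H. P. Sankappanavar, \textit{A Course in Universal Algebra}, Springer, New York, 1981.

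\bibitem{Cou13} R. Coulon, Outer automorphisms of free Burnside groups, \textit{Comment. Math. Helv.} \textbf{88} (2013), 789--811.

\bibitem{Gor89} P. Goral\v{c}\'ik, Avoidable words and lattice universal semigroup varieties, \textit{S\'em. Lothar. Combin.} B22h (1989).

\bibitem{Gus18} S. V. Gusev, On the lattice of overcommutative varieties of monoids, arXiv:1702.08749.

\bibitem{Gus22} S. V. Gusev, Minimal monoids generating varieties with complex subvariety lattices, arXiv:2211.16012.

\bibitem{GL20} S. V. Gusev and E. W. H. Lee, Varieties of monoids with complex lattices of subvarieties, \textit{Bull. Lond. Math. Soc.} \textbf{52} (2020), 762--775; arXiv:2001.07601.

\bibitem{GLV22} S. V. Gusev, E. W. H. Lee, and B. M. Vernikov, The lattice of varieties of monoids, \textit{Japan. J. Math.} \textbf{17} (2022), 117--183.

\bibitem{Jez76} J. Je\v{z}ek, Intervals in the lattice of varieties, \textit{Algebra Universalis} \textbf{6} (1976), 147--158.

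\bibitem{Per69} P. Perkins, Bases for equational theories of semigroups, \textit{J. Algebra} \textbf{11} (1969), 298--314.

\bibitem{PR90} M. Petrich and N. R. Reilly, The modularity of the lattice of varieties of completely regular semigroups and related representations, \textit{Glasgow Math. J.} \textbf{32} (1990), 137--152.

\bibitem{RT08} V. Repnitski\u{\i} and J. T\r{u}ma, Intervals in subgroup lattices of countable locally finite groups, \textit{Algebra Universalis} \textbf{59} (2008), 49--71.

\bibitem{Sap88a} M. V. Sapir, Problems of Burnside type and the finite basis property in varieties of semigroups, \textit{Math. USSR-Izv.} \textbf{30} (1988), 295--314.

\bibitem{Sap88b} M. V. Sapir, Inherently nonfinitely based finite semigroups, \textit{Math. USSR-Sb.} \textbf{61} (1988), 155--166.

\bibitem{SVV09} L. N. Shevrin, B. M. Vernikov, and M. V. Volkov, Lattices of semigroup varieties, \textit{Russian Math. (Iz. VUZ)} \textbf{53} (2009), no.~3, 1--28.

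\bibitem{Vol94} M. V. Volkov, Young diagrams and the structure of the lattice of overcommutative semigroup varieties, in \textit{Transformation Semigroups}, University of Essex, Colchester, 1994, 99--110.

\bibitem{Zim84} A. I. Zimin, Blocking sets of terms, \textit{Math. USSR-Sb.} \textbf{47} (1984), 353--364.

\end{thebibliography}

\end{document}
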